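\documentclass[10pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Dif}{\mathscr{D}}
\newcommand{\PD}{\mathscr{PD}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{{\rm Sym}}

\title{A Short Solution of the Capelli Eigenvalue Problem for Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letzter, Sahi and Salmasian proved that the eigenvalues of the quantum Capelli operators for three families of symmetric pairs are given by Knop--Sahi interpolation polynomials. We give a short proof that treats the three families together. One Cartan element acts as a first order differential operator. The braiding then shows that the quantum trace over the $r$th exterior power has order at most $r$, and a dimension count finishes the argument. The same count identifies the algebra of Capelli operators with a polynomial subring of the center.
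\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the 1990's, Knop (\cite{Kn}) and Sahi (\cite{S2}) found inhomogeneous relatives of the Macdonald polynomials that are determined by their zeros. These interpolation polynomials are also known as shifted Macdonald polynomials (\cite{O}). Their classical predecessors give the eigenvalues of Capelli operators on Jordan algebras (\cite{S1}). The quantum counterpart of that result is the main theorem of Letzter, Sahi and Salmasian in \cite{LSS2}. The purpose of this paper is to give a short proof of it.

The theorem concerns the following symmetric pairs $(\mathfrak{g},\mathfrak{k})$. We list each with two parameters.
\begin{itemize}
\item Type AI: $(\mathfrak{gl}_n,\mathfrak{so}_n)$, with $(a,g)=(q^4,q^2)$.
\item Type AII: $(\mathfrak{gl}_{2n},\mathfrak{sp}_{2n})$, with $(a,g)=(q^2,q^4)$.
\item Diagonal type: $(\mathfrak{gl}_n\oplus\mathfrak{gl}_n,\mathfrak{gl}_n)$, with $(a,g)=(q^2,q^2)$.
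\end{itemize}
To each pair, \cite{LSS1} attaches a quantum Weyl algebra $\PD$ with an action of $U_q(\mathfrak{g})$. As a module it is the tensor product of a polynomial part $\Pol$ and a differential part $\Dif$. The algebra $\Pol$ quantizes the functions on symmetric, skew symmetric or square matrices, and $\PD$ acts on it. There are multiplicity free decompositions $\Pol=\bigoplus\Pol_\lambda$ and $\Dif=\bigoplus\Dif_\lambda$, indexed by the partitions with at most $n$ parts, in which $\Dif_\lambda$ is dual to $\Pol_\lambda$. The quantum Capelli operator $C_\lambda$ spans the line of $U_q(\mathfrak{g})$-invariants in $\Pol_\lambda\Dif_\lambda$. We prove both of the principal results of \cite{LSS2}.

\medskip
\noindent
{\bf Theorem A.} {\it The quantum Capelli operators span a subalgebra of $\PD$. It is isomorphic to a polynomial subring $Z=\mathbb{C}(q)[z_1,\dots,z_n]$ of the center of $U_q(\mathfrak{g})$, and corresponding elements act in the same way on $\Pol$.}

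\medskip
For a partition $\mu$, put $a^\mu=(a^{\mu_1},\dots,a^{\mu_n})$. The Knop--Sahi polynomial $P^*_\lambda(y;a,g)$ is characterized up to a scalar as follows. It has degree $|\lambda|$ in $y_1,\dots,y_n$, it is symmetric in $y_1g^{-1},\dots,y_ng^{-n}$, and among the points $a^\mu$ with $|\mu|\le|\lambda|$ it is nonzero only at $a^\lambda$.

\medskip
\noindent
{\bf Theorem B.} {\it The operator $C_\lambda$ acts on $\Pol_\lambda$ by a nonzero scalar. Normalize $C_\lambda$ so that this scalar is $1$. Then $C_\lambda$ acts on every $\Pol_\mu$ by the scalar
$$P^*_\lambda(a^\mu;a,g)\big/P^*_\lambda(a^\lambda;a,g),$$
with $(a,g)$ as listed above.}

\medskip
The required vanishing is immediate. The difficulty is to show that the eigenvalue of $C_\lambda$ is a symmetric polynomial of degree at most $|\lambda|$. We argue in the opposite direction and show that every symmetric polynomial of degree at most $k$ is the eigenvalue function of an invariant operator of order at most $k$. There are three steps.
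\begin{enumerate}
\item The Cartan element $K_{2\epsilon_N}$ has order one.
\item This element generates the matrix entries of the double braiding with the vector representation $V$. Hence the entries for $V^{\otimes r}$ have order at most $r$, and so does the quantum trace over the $r$th exterior power. The eigenvalues of these traces generate the symmetric polynomials.
\item The symmetric polynomials of degree at most $k$ and the invariants of order at most $k$ form spaces of the same dimension.
\end{enumerate}

As far as we know, \cite{LSS2} contains the only earlier proof that covers Types AI and AII. The plan of passing through the center comes from that paper. So does the identity in step (1), which is \cite[Lemma 6.1]{LSS2} and is reproved here by one computation for all types. The saving lies in steps (2) and (3), which replace Sections 6.2--10 of \cite{LSS2}. We do not need Lusztig's automorphisms, the structure of the locally finite subalgebra, the restricted Harish-Chandra theory of \cite{L}, or a product formula for Capelli operators. We also do not need explicit highest weight vectors. The nondegeneracy of the pairing between $\Dif$ and $\Pol$ comes out as a consequence.

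The individual tools are known. The quantum traces are those of Drinfeld (\cite{D}) and Reshetikhin (\cite{R}); for their relation to the modules $(\ad U_q(\mathfrak{g}))K_{2\beta}$, see \cite{JL} and \cite{Ba}. Jing, Liu and Molev (\cite{JLM}) write them as traces of $r$-fold matrix products, which is the mechanism of step (2). Their Capelli identities, like those of \cite{GPS} and \cite{Z}, hold in a different Weyl algebra, built on the reflection equation algebra. Comparisons of filtered dimensions are familiar from the classical and super settings (\cite{S1}, \cite{SSS}). The eigenvalues in the diagonal type were first found by Bershtein (\cite{B}).

We quote only the construction of $\PD$ from \cite{LSS1}, textbook facts about quantum groups, and three Schur function identities. No result proved in \cite{LSS2} is used. One constant in the defining relations, as printed in \cite{LSS2}, needs a correction in Type AI. Our proof does not depend on its value, and we deal with it in the appendix.

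Sections \ref{sec:qea} and \ref{sec:weyl} fix the setting. Step (1) is carried out in Section \ref{sec:cartan} and step (2) in Section \ref{sec:center}. Section \ref{sec:eigen} contains step (3) and the proofs of Theorem A (Theorem \ref{thm:A}) and Theorem B (Theorem \ref{thm:B}).

\section{Quantized enveloping algebras}\label{sec:qea}

\subsection{Weights and modules}
We work over $\F=\mathbb{C}(q)$. Put $N=n$ in Type AI and $N=2n$ in the other two types. The indices $1,\dots,N$ form a single \emph{block} in Types AI and AII. In the diagonal type they form the two blocks $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$. Weights are integer combinations of orthonormal vectors $\epsilon_1,\dots,\epsilon_N$, and $\rho$ is half the sum of the positive roots of $\mathfrak{g}$.

The algebra $U=U_q(\mathfrak{g})$ is generated by elements $K_\beta$, one for each weight $\beta$, and by $E_i,F_i$ with $i$ and $i+1$ in the same block. With $K_i=K_{\epsilon_i-\epsilon_{i+1}}$, the coproduct is
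$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta(K_\beta)=K_\beta\otimes K_\beta .$$
The antipode satisfies $S^2(u)=K_{2\rho}^{-1}uK_{2\rho}$. Duals are formed by $(u\xi)(w)=\xi(S(u)w)$, so that evaluation $W^*\otimes W\to\F$ is a module map.

By a \emph{module} we mean a sum of finite-dimensional $U$-modules spanned by weight vectors, where $K_\beta$ acts in weight $\nu$ by $q^{(\beta,\nu)}$. Such modules are completely reducible. The simple module $L(\nu)$ of highest weight $\nu$ has the classical character, and only the zero element of $U$ kills every $L(\nu)$ (see \cite[Chapter 5]{Ja}).

For a module $M$, the adjoint action on $U$ and on $\End M$ is $(\ad u)T=\sum u_{(1)}TS(u_{(2)})$. Its invariants are the elements that commute with $U$. The antipode axiom gives the following rule.
\begin{equation}\label{eq:ad}
\text{If $A\otimes M\to M$ is a module map, then the induced map $A\to\End M$ is $\ad$-equivariant.}
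\end{equation}

\subsection{The braiding}
The universal $R$-matrix gives module isomorphisms $c_{W,M}:W\otimes M\to M\otimes W$. They are natural in both arguments and satisfy
\begin{equation}\label{eq:hex}
c_{V\otimes W,M}=(c_{V,M}\otimes1)(1\otimes c_{W,M}),\qquad c_{M,V\otimes W}=(1\otimes c_{M,W})(c_{M,V}\otimes1).
\end{equation}
They have the triangular form
\begin{equation}\label{eq:tri}
c_{W,M}={\rm flip}\circ q^{(\cdot,\cdot)}\circ\Big(1+\sum_{\gamma>0}\Theta_\gamma\Big),\qquad \Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma .
\end{equation}
Here $U^+$ and $U^-$ are generated by the $E_i$ and the $F_i$ respectively, and $\gamma$ runs over the nonzero sums of positive roots. The $\Theta_\gamma$ do not depend on the modules, and $q^{(\cdot,\cdot)}$ multiplies $W_\beta\otimes M_\nu$ by $q^{(\beta,\nu)}$. See \cite[Chapter 7]{Ja}, where the inverse braiding is used.

\section{Quantum Weyl algebras}\label{sec:weyl}

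\subsection{Generators and relations}
Let $t_{ij}$, with $i,j$ in the same block, be the standard generators of $\mathcal{O}_q(\Mat_N)$, or of $\mathcal{O}_q(\Mat_n)^{\otimes2}$ in the diagonal type. Put $t_{ij}=0$ for all other $i,j$. Using matrix units $e_{ij}$, define a matrix $J$ and a set $I$ of pairs $(i,j)$ as follows.
\begin{itemize}
\item Type AI: $J$ is the identity, and $I=\{1\le i\le j\le n\}$.
\item Type AII: $J=\sum_{k=1}^n(e_{2k-1,2k}-qe_{2k,2k-1})$, and $I=\{1\le i<j\le2n\}$.
\item Diagonal type: $J=\sum_{k=1}^n(e_{k,n+k}+e_{n+k,k})$, and $I=\{1\le i\le n<j\le2n\}$.
\end{itemize}
The algebra $\Pol$ is generated by the elements $x_{ij}=\sum_{r,s}t_{ir}J_{rs}t_{js}$. If $(i,j)\notin I$, then $x_{ij}$ is zero, or else $(j,i)\in I$ and $x_{ij}$ is a multiple of $x_{ji}$. The algebra $\Dif$ is isomorphic to the opposite of $\Pol$ and has generators $d_{ij}$. Both algebras are graded, with generators in degree one, and we write $\Pol^k,\Dif^k$ for their homogeneous components.

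The generators in the last column have a special role. Let $m$ be the number of indices $i$ with $(i,N)\in I$, so $m=2n-1$ in Type AII and $m=n$ otherwise. For $1\le i\le m$ put
$$x_i=x_{iN},\qquad \gamma_i=\epsilon_i+\epsilon_N,\qquad h_i=(\gamma_i,\epsilon_N)=1+\delta_{iN}.$$
Then $(\gamma_i,\gamma_i)=2h_i$, and $(\gamma_i,\gamma_j)=h_j$ for $i<j$.

Let $\sigma$ be the partially transposed $R$-matrix $R_{\mathfrak{g}}^{t_2}$ of \cite{LSS1}. Its nonzero entries are
\begin{equation}\label{eq:sigma}
\sigma^{ij}_{ij}=q^{\delta_{ij}},\qquad \sigma^{ii}_{jj}=q-q^{-1}\quad\text{for $i>j$ in the same block.}
\end{equation}
We use the following parts of the construction of $\PD$ (\cite[Theorem B and Sections 5 and 8]{LSS1}). The three algebras carry a subscript $\theta$ in that paper.
\begin{itemize}
\item[(W1)] $\PD$ is a $U$-module algebra containing $\Pol$ and $\Dif$, and multiplication $\Pol\otimes\Dif\to\PD$ is bijective. Each $\Pol^k$ and $\Dif^k$ is a submodule. The weights of $x_{ij}$ and $d_{ij}$ are $\epsilon_i+\epsilon_j$ and $-\epsilon_i-\epsilon_j$.
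\item[(W2)] The lexicographically ordered monomials in the $x_{ij}$, $(i,j)\in I$, form a basis of $\Pol$. The same holds for the $d_{ij}$ and $\Dif$.
\item[(W3)] The relations of $\Pol$ include $x_ix_j=q^{h_j}x_jx_i$ for $1\le i<j\le m$.
\item[(W4)] There are nonzero scalars $\kappa_{ij}$ such that, for $(i,j),(k,l)\in I$,
$$d_{ij}x_{kl}=\sum\sigma^{wr}_{vu}\,\sigma^{pu}_{bi}\,\sigma^{vs}_{lf}\,\sigma^{bf}_{kj}\;x_{pw}d_{rs}+\kappa_{ij}\delta_{ik}\delta_{jl}.$$
The sum is over all indices other than $i,j,k,l$. The $\kappa_{ij}$ are discussed in the appendix.
\end{itemize}

\subsection{Module structure}
Let $\Lambda^+$ be the set of partitions with at most $n$ parts, and let $\Lambda^+_k$ consist of those of size at most $k$. For $\mu\in\Lambda^+$, define the weight $\hat\mu$ to be
$$\sum_i2\mu_i\epsilon_i,\qquad\sum_i\mu_i(\epsilon_{2i-1}+\epsilon_{2i}),\qquad\sum_i\mu_i(\epsilon_i+\epsilon_{n+i})$$
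in Type AI, Type AII and the diagonal type respectively. It is written $2\mu$ in \cite{LSS2}.

\begin{lemma}\label{lem:modules}
{\rm (i)} We have $\Pol^k=\bigoplus_{|\mu|=k}\Pol_\mu$ and $\Dif^k=\bigoplus_{|\mu|=k}\Dif_\mu$, where $\Pol_\mu\cong L(\hat\mu)$ and $\Dif_\mu\cong L(\hat\mu)^*$.

{\rm (ii)} For any total order on $I$, the ordered monomials in the $x_{ij}$ form a basis of $\Pol$.
\end{lemma}

\begin{proof}
(i) By (W2), the character of $\Pol$ is the left side of
$$\prod_{(i,j)\in I}(1-e^{\epsilon_i+\epsilon_j})^{-1}=\sum_{\mu\in\Lambda^+}\operatorname{ch}L(\hat\mu).$$
In the three types, this equality is given by the two Littlewood identities and the Cauchy identity (\cite[I.5, Examples 5(a),(b), and I.(4.3)]{M}). The character of $\Dif$ is obtained by negating the weights. Now use complete reducibility.

(ii) By (W2), the number of monomials in each degree is correct, so it suffices to prove independence. The $\mathbb{C}[q^{\pm1}]$-algebra generated by the $t_{rs}$ is a free module, and modulo $q-1$ it is the commutative polynomial ring. There the $x_{ij}$, $(i,j)\in I$, become entries of $TJT^t$, where $T=(t_{rs})$. These entries are algebraically independent, since they take arbitrary complex values as $T$ varies. A linear dependence among ordered monomials could be scaled so as to survive at $q=1$, so there is none.
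\end{proof}

\subsection{Action on polynomials}
The left ideal $\PD\,\Dif^1$ is a submodule complementary to $\Pol$. Identifying $\Pol$ with the quotient gives an action $B\cdot f$ of $\PD$ on $\Pol$, and $\PD\otimes\Pol\to\Pol$ is a module map. Write
$$\phi:\PD\to\End\Pol,\qquad\psi:U\to\End\Pol$$
for the two representations. By \eqref{eq:ad}, $\phi$ is equivariant. Comparing weights shows that $\Dif^k\cdot\Pol^l\subseteq\Pol^{l-k}$, which is zero for $l<k$.

Filter $\PD$ by \emph{order}, setting $\PD_k=\sum_{j\le k}\Pol\Dif^j$, and put $\mathcal{F}_k=\phi(\PD_k)$. Each $\PD_k$ is a submodule, and (W4) gives $\Dif^1\Pol\subseteq\Pol\Dif^1+\Pol$. Therefore
\begin{equation}\label{eq:filtration}
(\ad U)\mathcal{F}_k\subseteq\mathcal{F}_k,\qquad\mathcal{F}_k\mathcal{F}_l\subseteq\mathcal{F}_{k+l}.
\end{equation}

\subsection{Quantum Capelli operators}
Let $\mathcal{A}$ be the subalgebra of $U$-invariants in $\PD$, and let $\mathcal{A}_k=\mathcal{A}\cap\PD_k$. By Lemma \ref{lem:modules} and Schur's lemma, the invariants in $\Pol_\mu\Dif_\lambda\cong\Pol_\mu\otimes\Dif_\lambda$ form a line if $\mu=\lambda$ and are zero otherwise. Let $C_\lambda$ span this line; we normalize it in Theorem \ref{thm:B}. Thus
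\begin{equation}\label{eq:basis}
\{C_\lambda:\lambda\in\Lambda^+_k\}\ \text{ is a basis of }\mathcal{A}_k .
\end{equation}

\section{Action of a Cartan element}\label{sec:cartan}

Put $\partial_i=\kappa_{iN}^{-1}d_{iN}$ for $1\le i\le m$. The next lemma is the only computation with generators that the proof requires.

\begin{lemma}\label{lem:cartan}
On $\Pol$, the element $K_{2\epsilon_N}$ acts as $1+\sum_{i=1}^m(q^{2h_i}-1)x_i\partial_i$. In particular $\psi(K_{2\epsilon_N})\in\mathcal{F}_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, an entry of $\sigma$ with a lower index $N$ vanishes unless its upper indices repeat its lower ones. So for $j=l=N$, the sum in (W4) reduces to $q^{1+\delta_{kN}}\sum_{p,u}q^{\delta_{uN}}\sigma^{pu}_{ki}\,x_{pN}d_{uN}$. This gives
\begin{equation}\label{eq:column}
\partial_ix_k=q^{(\gamma_i,\gamma_k)}x_k\partial_i\quad(i\ne k),\qquad\quad
\partial_ix_i\in1+q^{2h_i}x_i\partial_i+\sum_{p>i}\F\,x_p\partial_p .
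\end{equation}

By Lemma \ref{lem:modules}(ii), $\Pol$ is spanned by the elements $f=x_m^{s_m}\cdots x_1^{s_1}b$, where $b$ is a monomial in the $x_{kl}$ with $k\le l<N$. Every $\partial_p$ kills $b$, because no weight of $\Pol$ has a negative $\epsilon_N$-coordinate.

Fix $i$ and put $b'=x_{i-1}^{s_{i-1}}\cdots x_1^{s_1}b$. By the first relation in \eqref{eq:column}, $\partial_i$ kills $b'$, and $\partial_p$ kills every $x_i^sb'$ when $p>i$. The second relation and induction on $s$ now give
$$(q^{2h_i}-1)\,x_i\partial_i\cdot x_i^sb'=(q^{2h_is}-1)\,x_i^sb'.$$
For $j>i$, relations \eqref{eq:column} and (W3) give $(x_i\partial_i)x_j=q^{2h_j}x_j(x_i\partial_i)$. Hence, with $\tau_i=\sum_{j\ge i}h_js_j$ and $\tau_{m+1}=0$,
$$(q^{2h_i}-1)\,x_i\partial_i\cdot f=(q^{2\tau_i}-q^{2\tau_{i+1}})f .$$
The sum over $i$ telescopes to $(q^{2\tau_1}-1)f=(K_{2\epsilon_N}-1)f$.
\end{proof}

\section{The center of $U_q(\mathfrak{g})$}\label{sec:center}

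\subsection{Quantum traces}
Let $W$ be a finite-dimensional module. For any module $M$, the double braiding $Q_{W,M}=c_{M,W}\,c_{W,M}$ is a module endomorphism of $W\otimes M$. For $\xi\in W^*$ and $w\in W$, consider its matrix entry
$$v\longmapsto(\xi\otimes1)\,Q_{W,M}(w\otimes v),\qquad v\in M.$$
In \eqref{eq:tri}, only finitely many $\Theta_\gamma$ contribute, and $q^{(\cdot,\cdot)}$ acts on $W_\beta\otimes M$ as $1\otimes K_\beta$. So this entry is the action of a unique element $\ell_W(\xi\otimes w)\in U$ that does not depend on $M$. By \eqref{eq:ad}, the map $\ell_W:W^*\otimes W\to U$ is equivariant. Denote its image by $\mathcal{M}_W$.

Choose a basis $w_j$ of $W$ consisting of vectors of weights $\beta_j$, with dual basis $w_j^*$, and set
$$z_W=\sum_jq^{(2\rho,\beta_j)}\,\ell_W(w_j^*\otimes w_j).$$
The following properties are standard (\cite{D}, \cite{R}, \cite{Ba}). We include the proofs.

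\begin{lemma}\label{lem:traces}
{\rm (i)} The element $z_W$ is central, and it acts on $L(\nu)$ by $\sum_jq^{2(\beta_j,\nu+\rho)}$.

{\rm (ii)} If $W$ is simple with lowest weight $\beta$, then $\mathcal{M}_W=(\ad U)K_{2\beta}$.

{\rm (iii)} We have $\mathcal{M}_{V\otimes W}\subseteq\mathcal{M}_W\mathcal{M}_V$. If $W'$ is a submodule of $W$, then $\mathcal{M}_{W'}\subseteq\mathcal{M}_W$.
\end{lemma}

\begin{proof}
Let $v\in M$ have weight $\nu$. Suppose that all the $E_i$ kill $v$, or that all the $F_i$ kill $w_j$. Then \eqref{eq:tri} gives $c_{W,M}(w_j\otimes v)=q^{(\beta_j,\nu)}v\otimes w_j$. When $c_{M,W}$ is applied next, the terms $\Theta_\gamma$ raise the weight of $w_j$ and are killed by $w_j^*$. So in either case
\begin{equation}\label{eq:diag}
\ell_W(w_j^*\otimes w_j)\,v=q^{2(\beta_j,\nu)}v .
\end{equation}

(i) The tensor $\sum_jw_j^*\otimes K_{2\rho}w_j$ is invariant, because
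$$\sum u_{(2)}K_{2\rho}S(u_{(1)})=\sum u_{(2)}S^{-1}(u_{(1)})K_{2\rho}=\epsilon(u)K_{2\rho}.$$
Its image $z_W$ is therefore central. To find the eigenvalue, apply \eqref{eq:diag} to a highest weight vector.

(ii) Let $w$ be the basis vector of lowest weight. By \eqref{eq:diag}, $\ell_W(w^*\otimes w)=K_{2\beta}$, so it suffices to see that $w^*\otimes w$ generates $W^*\otimes W$. As $w^*$ is a highest weight vector, applying the $E_i$ produces $w^*\otimes W$. A submodule containing $\xi\otimes W$ also contains $F_i\xi\otimes W$, by the formula for $\Delta(F_i)$. Hence we obtain all of $W^*\otimes W$.

(iii) The second claim follows from naturality. For the first, \eqref{eq:hex} gives
$$Q_{V\otimes W,M}=(1\otimes c_{M,W})(Q_{V,M}\otimes1)(1\otimes c_{W,M}).$$
By naturality, $c_{W,V\otimes M}=(1\otimes c_{W,M})(c_{W,V}\otimes1)$ intertwines $1_W\otimes Q_{V,M}$ with $Q_{V,M}\otimes1_W$. Therefore
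$$Q_{V\otimes W,M}=(1_V\otimes Q_{W,M})\,(c_{W,V}\otimes1)\,(1_W\otimes Q_{V,M})\,(c_{W,V}^{-1}\otimes1).$$
The four factors are matrices with entries in $\mathcal{M}_W$, $\F$, $\mathcal{M}_V$ and $\F$ respectively.
\end{proof}

\subsection{Central generators}
Let $N'$ be the size of the last block. Let $V$ be the vector representation of that block, so the lowest weight of $V$ is $\epsilon_N$. For $1\le r\le n$, let $W_r\subseteq V^{\otimes r}$ be the $r$th quantum exterior power. This is the simple module whose weights are the sums of $r$ distinct weights of $V$, each with multiplicity one. Put
$$z_r=q^{-r(N'+1)}z_{W_r},$$
and let $Z$ be the subalgebra of the center generated by $z_1,\dots,z_n$.

Let $\Sym$ be the algebra of symmetric polynomials over $\F$ in $u_1,\dots,u_n$. Let $\Sym_k$ be the subspace of polynomials of degree at most $k$, and let $e_r$ be the elementary symmetric polynomials. For $\mu\in\Lambda^+$ put
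$$\bar\mu=(a^{\mu_1}g^{-1},\dots,a^{\mu_n}g^{-n}).$$
For $f\in\Sym$, let $T_f$ be the operator on $\Pol$ that acts on each $\Pol_\mu$ by $f(\bar\mu)$. The map $f\mapsto T_f$ is an algebra homomorphism, and each $T_f$ commutes with $U$.

\begin{proposition}\label{prop:order}
{\rm (i)} We have $\psi(z_r)\in\mathcal{F}_r$.

{\rm (ii)} We have $\psi(z_r)=T_{f_r}$, where $f_r$ is homogeneous of degree $r$ and $f_1,\dots,f_n$ are algebraically independent generators of $\Sym$.

{\rm (iii)} If $f\in\Sym_k$, then $T_f\in\mathcal{F}_k$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:traces}(ii), $\mathcal{M}_V=(\ad U)K_{2\epsilon_N}$. Lemma \ref{lem:cartan} and \eqref{eq:filtration} then give $\psi(\mathcal{M}_V)\subseteq\mathcal{F}_1$. By Lemma \ref{lem:traces}(iii), $z_r$ lies in $(\mathcal{M}_V)^r$, so $\psi(z_r)\in\mathcal{F}_r$.

(ii) Let $\nu_1,\dots,\nu_{N'}$ be the coordinates of $\nu$ in the last block. The corresponding coordinates of $2\rho$ are $N'+1-2i$. By Lemma \ref{lem:traces}(i), $z_r$ acts on $L(\nu)$ by
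$$e_r\big(q^{2\nu_1-2},\,q^{2\nu_2-4},\,\dots,\,q^{2\nu_{N'}-2N'}\big).$$
Take $\nu=\hat\mu$. In Type AI the arguments are the $q^{4\mu_i-2i}$, and in the diagonal type they are the $q^{2\mu_i-2i}$. In both cases they are the coordinates of $\bar\mu$, so $f_r=e_r$.

In Type AII the arguments are the coordinates $q^{2\mu_i-4i}$ of $\bar\mu$ together with their multiples by $q^2$. So
$$f_r=\sum_{j=0}^rq^{2j}e_je_{r-j}\ \in\ (1+q^{2r})\,e_r+\F[e_1,\dots,e_{r-1}].$$
Since $1+q^{2r}\ne0$, the $f_r$ are again algebraically independent generators.

(iii) By (ii), $\Sym_k$ is spanned by the products $f_{r_1}\cdots f_{r_s}$ with $r_1+\cdots+r_s\le k$. Now apply (i) and \eqref{eq:filtration}.
\end{proof}

\begin{remark}
{\rm By Lemma \ref{lem:traces}(ii), the module $(\ad U)K_{2(\epsilon_{N-r+1}+\cdots+\epsilon_N)}$ is a quotient of $W_r^*\otimes W_r$. So $z_r$ spans its central elements, and $Z$ is the subring used in \cite[Section 8.4]{LSS2}. In the diagonal type one may take either copy of $\mathfrak{gl}_n$. The eigenvalues on $\Pol$ are the same, because $\hat\mu$ has the same coordinates in both blocks.}
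\end{remark}

\section{Eigenvalues of Capelli operators}\label{sec:eigen}

\subsection{Knop--Sahi interpolation polynomials}
We need the interpolation theorem at our special values of $a$ and $g$, so we recall its proof, which is due to Sahi (\cite{S1}) and Knop (\cite[Theorem 2.3]{Kn}).

\begin{lemma}\label{lem:interp}
The evaluation map $f\mapsto(f(\bar\mu))_{\mu\in\Lambda^+_k}$ is a bijection from $\Sym_k$ onto $\F^{\Lambda^+_k}$.
\end{lemma}

\begin{proof}
The monomial symmetric polynomials show that $\dim\Sym_k=|\Lambda^+_k|$. So it suffices to prove injectivity. We use induction on $n+k$, the cases $n=0$ and $k<0$ being trivial.

Let $f$ lie in the kernel. Using the partitions with $\mu_n=0$, we get $f(u_1,\dots,u_{n-1},g^{-n})=0$ by induction. By symmetry, $f=f'\prod_i(u_i-g^{-n})$ with $f'\in\Sym_{k-n}$. For $\nu\in\Lambda^+_{k-n}$ and $\mu=\nu+(1^n)$ we have $\bar\mu=a\bar\nu$. The product does not vanish at $\bar\mu$, since $a^{\mu_i}g^{n-i}\ne1$. Hence $f'(au_1,\dots,au_n)$ vanishes at all these $\bar\nu$, and $f'=0$ by induction.
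\end{proof}

Let $P_\lambda\in\Sym_{|\lambda|}$ be the unique polynomial with $P_\lambda(\bar\mu)=\delta_{\lambda\mu}$ for $|\mu|\le|\lambda|$. Its degree is exactly $|\lambda|$, by Lemma \ref{lem:interp} with $k=|\lambda|-1$. Thus, by the definition of $P^*_\lambda$,
\begin{equation}\label{eq:KS}
P_\lambda(y_1g^{-1},\dots,y_ng^{-n})=P^*_\lambda(y;a,g)\big/P^*_\lambda(a^\lambda;a,g).
\end{equation}
The evaluation matrix is invertible at our values of $a$ and $g$. By Cramer's rule, \eqref{eq:KS} is therefore also the specialization of the same quotient formed with indeterminate $a$ and $g$.

\subsection{The center and Capelli operators}

\begin{theorem}\label{thm:A}
{\rm (i)} There is an algebra isomorphism $\mathcal{E}:\mathcal{A}\to\Sym$ such that $\phi(B)=T_{\mathcal{E}(B)}$ for all $B\in\mathcal{A}$. It maps $\mathcal{A}_k$ onto $\Sym_k$ for every $k$.

{\rm (ii)} The elements $z_1,\dots,z_n$ are algebraically independent, and there is an algebra isomorphism $\Upsilon:Z\to\mathcal{A}$ with $\phi\circ\Upsilon=\psi$ on $Z$. The order of $\Upsilon(z_r)$ is exactly $r$.
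\end{theorem}

\begin{proof}
(i) The module $\PD_k$ is completely reducible and $\phi$ is equivariant. So every invariant element of $\mathcal{F}_k$ lies in $\phi(\mathcal{A}_k)$. By Proposition \ref{prop:order}(iii),
$$\{T_f:f\in\Sym_k\}\subseteq\phi(\mathcal{A}_k).$$
By Lemma \ref{lem:interp}, $f\mapsto T_f$ is injective, and the left side has dimension $|\Lambda^+_k|$. By \eqref{eq:basis}, $\dim\mathcal{A}_k=|\Lambda^+_k|$ as well. Hence the inclusion is an equality and $\phi$ is injective on $\mathcal{A}_k$. This holds for all $k$, which proves (i).

(ii) By Proposition \ref{prop:order}(ii), the rule $\psi(z)=T_f$ defines a homomorphism $Z\to\Sym$ that sends $z_r$ to $f_r$. The $f_r$ are algebraically independent generators of $\Sym$. So the $z_r$ are algebraically independent and this homomorphism is bijective. Let $\Upsilon$ be its composition with $\mathcal{E}^{-1}$. The order of $\Upsilon(z_r)$ is $\deg f_r=r$ by (i).
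\end{proof}

Since the $C_\lambda$ form a basis of $\mathcal{A}$, this proves Theorem A.

\subsection{Vanishing and non-vanishing}

\begin{theorem}\label{thm:B}
The polynomial $\mathcal{E}(C_\lambda)$ is a nonzero multiple of $P_\lambda$. The pairing $\Dif_\lambda\times\Pol_\lambda\to\F$ given by $(d,p)\mapsto d\cdot p$ is nondegenerate. If $p_i$ and $d_i$ are dual bases for it, then we may take $C_\lambda=\sum_ip_id_i$, and with this normalization $\mathcal{E}(C_\lambda)=P_\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:A}, $\mathcal{E}(C_\lambda)$ is a nonzero element of $\Sym_{|\lambda|}$. Let $|\mu|\le|\lambda|$ and $\mu\neq\lambda$. Then $\Dif_\lambda\cdot\Pol_\mu\subseteq\F$ for reasons of degree, so $C_\lambda\cdot\Pol_\mu\subseteq\Pol_\lambda$. But $C_\lambda$ acts on $\Pol_\mu$ by the scalar $\mathcal{E}(C_\lambda)(\bar\mu)$, so this scalar is zero. By Lemma \ref{lem:interp}, $\mathcal{E}(C_\lambda)$ is a nonzero multiple of $P_\lambda$.

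In particular $C_\lambda$ does not kill $\Pol_\lambda$. Rescale it to act there as the identity, so that $\mathcal{E}(C_\lambda)=P_\lambda$. Choose a basis $p_i$ of $\Pol_\lambda$ and write $C_\lambda=\sum_ip_id_i$ with $d_i\in\Dif_\lambda$. The equations $C_\lambda\cdot p_j=p_j$ say that $d_i\cdot p_j=\delta_{ij}$. Since $\dim\Dif_\lambda=\dim\Pol_\lambda$, the remaining claims follow.
\end{proof}

Together with \eqref{eq:KS}, this proves Theorem B, with the normalization of \cite[Theorem 10.5]{LSS2}.

\section{Appendix: The constant term in Type AI}

This appendix concerns only the definition of $\PD$. In \cite[Section 5.1]{LSS2} the constants in (W4) are printed as $\kappa_{ij}=q^{-\delta_{ij}}$. In Type AII and the diagonal type this means $\kappa_{ij}=1$, and no change is needed.

In Type AI with $n\ge2$, the printed values are not compatible with (W1). In a module algebra, the constant term $\langle d,x\rangle$ of $dx$ must be an invariant pairing. We have $E_1d_{12}=-q^{-1}d_{22}$, $K_1d_{12}=d_{12}$ and $E_1x_{22}=(1+q^{-2})x_{12}$. So invariance forces
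$$\kappa_{22}=(q+q^{-1})\kappa_{12}.$$
This is the $q$-analog of the factor $2$ that occurs in differentiation on symmetric matrices. We therefore take the $\kappa_{ij}$ from a nonzero invariant pairing of the dual simple modules $Y=\Dif^1$ and $X=\Pol^1$. It is unique up to a scalar, and all the $\kappa_{ij}$ are nonzero. We check that (W1) holds with this choice.

The modules $X$ and $Y$ are quotients of $V\otimes V$ and $V^*\otimes V^*$, via $v_i\otimes v_j\mapsto x_{ij}$ and $v_i^*\otimes v_j^*\mapsto d_{ij}$. Also $c_{V,V^*}^{-1}(v_j^*\otimes v_k)=\sum\sigma^{bf}_{kj}\,v_b\otimes v_f^*$. By \eqref{eq:hex}, relation (W4) therefore reads
$$dx=c_{X,Y}^{-1}(d\otimes x)+\langle d,x\rangle\qquad(d\in Y,\ x\in X).$$
On its own, this relation defines a $U$-module algebra whose underlying space is the product $T(X)\otimes T(Y)$ of the tensor algebras. The algebras $\Pol$ and $\Dif$ are quadratic (\cite[Section 5]{LSS1}); let $\mathcal{R}\subset X\otimes X$ and $\mathcal{R}'\subset Y\otimes Y$ be their spaces of relations. It suffices to show that $Y\mathcal{R}\subseteq\mathcal{R}Y$ and $\mathcal{R}'X\subseteq X\mathcal{R}'$, for then the quotient by $\mathcal{R}$ and $\mathcal{R}'$ is $\Pol\otimes\Dif$.

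Let $d\in Y$ and $r\in\mathcal{R}$. By naturality and \eqref{eq:hex}, the cubic part of $dr$ lies in $\mathcal{R}Y$, and the linear part is $(\langle d,\cdot\,\rangle\otimes1)(1+c_{X,X})r$. We have
$$X\otimes X\cong L(4\epsilon_1)\oplus L(3\epsilon_1+\epsilon_2)\oplus L(2\epsilon_1+2\epsilon_2),$$
so $\mathcal{R}=L(3\epsilon_1+\epsilon_2)$ by Lemma \ref{lem:modules}(i). Consider the weight space with basis $x_{11}\otimes x_{12}$, $x_{12}\otimes x_{11}$. By \eqref{eq:tri}, $c_{X,X}$ has determinant $-q^4$ on this space, and it acts on $L(4\epsilon_1)$ by $q^4$. Hence it acts on $\mathcal{R}$ by $-1$, and the linear part vanishes. The argument for $\mathcal{R}'$ is the same, using $c_{Y,Y}$ and the weight $-3\epsilon_1-\epsilon_2$.

\end{document}
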